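\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Lin}{\mathcal E}

\numberwithin{equation}{section}

\begin{document}

\title[Eulerian polynomials of graded posets]
{Dense zeros and scaling limits for Eulerian polynomials of graded posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a naturally labeled poset $P$, let $W_P(x)$ be the descent enumerator
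of its linear extensions. If $P$ is graded, then $W_P$ is symmetric and
$\gamma$-positive. The classical Eulerian polynomials and the Narayana
polynomials of types $A$ and $B$ arise in this way.

We disprove the graded case of the Neggers--Stanley conjecture, which
asserts that $W_P$ has only real zeros. In fact these polynomials have
no common zero-free open set: their zeros are dense in $\mathbb C$,
already for graded posets of width at most three. We also give an
explicit graded counterexample. Finally, we determine the polynomials
that occur as limits of the $W_P$ under rescaling near the origin.
They are exactly the polynomials whose coefficients are nonnegative and
log-concave with no internal zeros. Hence every scale-invariant inequality
between consecutive coefficients that holds for all graded posets is a
consequence of log-concavity.
\end{abstract}
\maketitle

\tableofcontents

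\section{Introduction}\label{sec:intro}

All posets in this paper are finite and nonempty. We give an $n$-element
poset $P$ a \emph{natural labeling}, that is, we identify it with
$\{1,\ldots,n\}$ so that $i<_Pj$ implies $i<j$. A \emph{linear extension}
of $P$ is a permutation $\pi_1\cdots\pi_n$ in which $i$ precedes $j$
whenever $i<_Pj$. Write $\Lin(P)$ for the set of linear extensions and
$\des(\pi)$ for the number of indices $i$ with $\pi_i>\pi_{i+1}$.
The \emph{Eulerian polynomial} of $P$ is
\[
 W_P(x)=\sum_{\pi\in\Lin(P)}x^{\des(\pi)}.
\]
Let $\Omega_P(m)$ be the number of order-preserving maps from $P$ to
$\{0,1,\ldots,m\}$. Stanley's theory of
$P$-partitions~\cite[Section~3.15]{Stanley2012} gives
\begin{equation}\label{eq:stanley}
 H_P(x):=\sum_{m\ge0}\Omega_P(m)x^m=\frac{W_P(x)}{(1-x)^{|P|+1}}.
\end{equation}
In particular, $W_P$ does not depend on the natural labeling.

We write $C_n$ for the $n$-element chain, $P\sqcup Q$ for a disjoint union,
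and $P\oplus Q$ for the ordinal sum in which all of $P$ lies below all
of $Q$. Then $W_{P\oplus Q}=W_PW_Q$. A poset is \emph{series-parallel}
if it is built from single elements by these two operations.
It is \emph{graded} if all its maximal chains have the same size.
Its \emph{width} is the largest size of an antichain.

Three classical families come from graded posets. The $n$-element
antichain gives the Eulerian polynomial $A_n(x)$. The posets
$C_2\times C_n$ and $C_n\sqcup C_n$ give the Narayana polynomials
\[
 N_n(x)=\frac1n\sum_{k}\binom nk\binom n{k+1}x^k
 \qquad\text{and}\qquad
 M_n(x)=\sum_k\binom nk^2x^k.
\]
All three have only real zeros. Ma~\cite[Sections~3, 5 and~8]{Ma2026}
recently located the zeros of the symmetric combinations
$A_n-cxA_{n-2}$ and $M_n-cxN_{n-1}$ for all real $c$. At most two of
these zeros are nonreal, and the nonreal ones lie on the unit circle.
He also showed that $A_n-cxA_{n-2}$ remains \emph{Hurwitz stable},
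meaning that its zeros have negative real part, on an interval of
values of $c$ for which it is no longer real-rooted. We ask how much of
this behavior is shared by the Eulerian polynomials of all graded posets.

The natural starting point is the following conjecture. Together with
Stanley's extension to arbitrary labelings (see~\cite{Brenti1989}),
it is known as the Neggers--Stanley conjecture.

\begin{conjecture}[{\cite{Neggers1978}}]\label{conj:neggers}
For every naturally labeled poset $P$, all zeros of $W_P(x)$ are real.
\end{conjecture}

Simion~\cite{Simion1984} proved this for disjoint unions of chains,
and Wagner~\cite{Wagner1992} proved it for series-parallel posets.
Br\"and\'en~\cite{Branden2004counter} disproved Stanley's extension
using two chains joined by one relation.
Stembridge~\cite{Stembridge2007} then disproved
Conjecture~\ref{conj:neggers} by a computer search, which produced a
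poset of width two with $17$ elements. That poset is not graded.

Graded posets have much more structure. They are exactly the posets
for which $W_P$ is symmetric~\cite[Section~3.15]{Stanley2012}.
For graded $P$, Reiner and Welker~\cite{ReinerWelker2005} showed that
$W_P$ is the $h$-polynomial of a simplicial polytope and is therefore
unimodal. Br\"and\'en~\cite{Branden2004sign} showed that it is
\emph{$\gamma$-positive}, that is, a nonnegative combination of the
polynomials $x^j(1+x)^{d-2j}$, where $d=\deg W_P$. Real-rootedness would
imply both unimodality and $\gamma$-positivity. It has recently been
proved for two further graded families, the zigzag
posets~\cite{Torres2026} and the crowns~\cite{CaoFu2026}.
Gal~\cite{Gal2005} disproved the analogous real root conjecture for
flag spheres, but we know of no earlier graded counterexample to
Conjecture~\ref{conj:neggers}. This leaves two questions.
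\begin{enumerate}
 \item[$(i)$] If $P$ is graded, must $W_P$ be real-rooted, or at least
 Hurwitz stable? Is there any open set that its zeros must avoid?
 \item[$(ii)$] Which of the inequalities satisfied by the coefficients of
 real-rooted polynomials can hold for all graded posets?
\end{enumerate}

Every part of question~$(i)$ has a negative answer.

\begin{introtheorem}\label{thm:dense}
Every nonempty open subset of $\mathbb C$ contains a zero of $W_P(x)$
for some graded poset $P$ of width at most three. The poset can be
chosen so that deleting one edge of its Hasse diagram leaves a
series-parallel poset.
\end{introtheorem}

Thus the zeros accumulate even at every positive real number, although
Wagner's theorem makes all of them negative once a single edge is deleted.
Theorem~\ref{thm:dense} is an analogue of Sokal's density theorem for
chromatic roots~\cite{Sokal2004}. By~\eqref{eq:stanley}, $W_P$ is the
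$h^*$-polynomial of the order polytope of $P$, which is Gorenstein when
$P$ is graded. So the zeros of the $h^*$-polynomials of Gorenstein order
polytopes are dense as well.

The posets come from the following construction. Given four posets
$L_1,U_1,L_2,U_2$, let
\[
 [L_1,U_1;L_2,U_2]
\]
be the poset obtained from $(L_1\oplus U_1)\sqcup(L_2\oplus U_2)$ by
placing every element of $L_1$ below every element of $U_2$.
A maximal chain consists of a maximal chain of one $L_i$ followed by a
maximal chain of one $U_j$. Hence the poset is graded if the maximal chains
of the four blocks all have the same size.

The same construction gives an explicit counterexample. Write
$\langle s_1,\ldots,s_r\rangle$ for the ordinal sum of antichains of
sizes $s_1,\ldots,s_r$, listed from bottom to top. Inside the brackets,
$s^{\times j}$ stands for $j$ consecutive entries equal to $s$.

\begin{introtheorem}\label{thm:explicit}
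Let $k\ge34$, and let
\[
 P=\bigl[\langle(4k)^{\times7}\rangle,\
         \langle(5k)^{\times4},1^{\times3}\rangle;\
         \langle(5k)^{\times2},1^{\times5}\rangle,\
         \langle(4k)^{\times7}\rangle\bigr].
\]
Then $P$ has $86k+8$ elements, each of its maximal chains has
$14$ elements, and $W_P(x)$ has a nonreal zero.
\end{introtheorem}

At $k=34$ this poset has $2932$ elements. The parameters were chosen
to keep the verification short, and we have not tried to minimize the size.

We turn to question~$(ii)$. A sequence $(c_j)$ of nonnegative numbers is
\emph{log-concave} if $c_j^2\ge c_{j-1}c_{j+1}$ for all $j$. It has
\emph{no internal zeros} if its support is an interval. A well-known
weaker form of the Neggers--Stanley conjecture states that the
coefficients of $W_P$ are log-concave~\cite{Brenti1989}.
Alexandersson and Jal~\cite{AlexanderssonJal2024} proved this for
naturally labeled posets of width two.

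Call a Laurent polynomial $f$ a \emph{scaling limit} if there are graded
posets $P_\nu$, integers $k_\nu$, and positive numbers
$\lambda_\nu,R_\nu$ such that $|P_\nu|/R_\nu\to0$ and
\begin{equation}\label{eq:scaling}
 \lambda_\nu\,x^{-k_\nu}\,W_{P_\nu}(x/R_\nu)\longrightarrow f(x)
\end{equation}
uniformly on compact subsets of $\mathbb C\setminus\{0\}$.
If Conjecture~\ref{conj:neggers} held for graded posets, then every
nonzero scaling limit would have only real zeros.

\begin{introtheorem}\label{thm:limits}
A nonzero polynomial is a scaling limit if and only if its coefficients
are nonnegative, log-concave, and have no internal zeros.
\end{introtheorem}

For example, $1+x+x^2$ is a scaling limit. It follows from
Theorem~\ref{thm:limits} that no scale-invariant inequality beyond
log-concavity holds for the consecutive coefficients of all graded posets
(Corollary~\ref{cor:inequalities}). In particular, their $3\times3$
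Toeplitz minors can be negative. We do not settle the log-concavity
conjecture itself. Theorem~\ref{thm:limits} shows that, if true, it is
the best possible statement of this kind.

Section~\ref{sec:dense} proves Theorem~\ref{thm:dense} by computing the
limit of a family of Eulerian polynomials in terms of the error function.
Section~\ref{sec:antichains} studies ordinal sums of large antichains
and proves Theorem~\ref{thm:explicit}. Section~\ref{sec:limits} uses the
same estimate to prove Theorem~\ref{thm:limits}.

\section{Proof of Theorem~\ref{thm:dense}}\label{sec:dense}

We take $L_2$ and $U_2$ to be chains of size $n$. The blocks $L_1$ and
$U_1$ are obtained from chains by doubling on the order of $\sqrt n$ of
their elements. Two ways of doubling provide two real parameters,
which is enough to place a zero at a prescribed complex number.

Throughout this section we write
\[
 x=s^2,\qquad z=s+s^{-1}.
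\]
Then
\begin{equation}\label{eq:re-im}
 \re z=(1+|s|^{-2})\re s,\qquad \im z=(1-|s|^{-2})\im s.
\end{equation}
All square roots are principal.

\subsection{A formula for shuffles with a chain}

For a poset $Q$ and an integer $a\ge1$, define a Laurent polynomial
in $w$ by
\begin{equation}\label{eq:F}
 F_{Q,a}(w)=\Bigl(1+\frac sw\Bigr)^{a}
 \sum_{\sigma\in\Lin(Q)}(s^2+sw)^{\des(\sigma)}(1+sw)^{|Q|-\des(\sigma)}.
\end{equation}
The next lemma rests on the classical encoding of a shuffle, or of a
lattice path, by its turns (see~\cite{Krattenthaler1997}).

\begin{lemma}\label{lem:shuffle}
Let $L$ and $U$ be posets, let $a,b\ge1$, and put $P=[L,U;C_a,C_b]$.
Then
\[
 W_P(s^2)=\sum_{j\ge0}\bigl([w^{-j}]F_{L,a}(w)\bigr)
                      \bigl([w^{j}]F_{U,b}(w)\bigr).
\]
\end{lemma}

\begin{proof}
Label the blocks naturally in the order $L,U,C_a,C_b$, using the
smallest labels for $L$. This is a natural labeling of $P$.
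Let $\tau$ be the increasing word on $C_a\oplus C_b$.
A linear extension of $P$ is a shuffle of $\tau$ with some
$\sigma\in\Lin(L\oplus U)$ in which no letter of $C_b$ precedes a
letter of $L$.

Fix $\sigma$. A \emph{turn} of a shuffle is a letter of $\tau$ followed
immediately by a letter of $\sigma$. Let $T$ be the set of first letters
of the turns, and let $S$ be the set of their second letters.
Then $|S|=|T|$. Conversely, take any set $S$ of $h$ letters of $\sigma$
and any set $T$ of $h$ letters of $\tau$. Cut $\sigma$ before each letter
of $S$ into words $\sigma^0,\ldots,\sigma^h$, and cut $\tau$ after each
letter of $T$ into words $\tau^1,\ldots,\tau^{h+1}$. Only $\sigma^0$ and
$\tau^{h+1}$ can be empty. The word
$\sigma^0\tau^1\sigma^1\cdots\tau^h\sigma^h\tau^{h+1}$
is the unique shuffle that gives $(S,T)$.

Suppose a letter of $C_b$ precedes a letter of $L$. All letters between
them belong to $C_b$ or to $L$, so some turn consists of a letter of
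$C_b$ and a letter of $L$. The $i$th turn has this form exactly when
$|T\cap C_a|<i\le|S\cap L|$. Hence the shuffle is a linear extension of
$P$ if and only if
\begin{equation}\label{eq:j}
 j:=|T\cap C_a|-|S\cap L|=|S\cap U|-|T\cap C_b|\ge0.
\end{equation}

Every turn is a descent. The other descents of the shuffle are the
descents of $\sigma$ whose second letter is not in $S$.
Give weight $sw$ to each letter of $S$ and weight $s/w$ to each letter
of $T$. Give a letter of $\sigma$ outside $S$ weight $s^2$ if it is the
second letter of a descent of $\sigma$. Give all remaining letters
weight one. When $|S|=|T|$, the product of the weights is $s^2$ raised
to the number of descents of the shuffle.

The word $\sigma$ is the concatenation of arbitrary linear extensions of
$L$ and $U$, with no descent between them. Summing over the choices in
$L$ and $C_a$ therefore gives $F_{L,a}(w)$, and summing over those in
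$U$ and $C_b$ gives $F_{U,b}(w)$. Condition~\eqref{eq:j} selects the
powers $w^{-j}$ and $w^j$ with $j\ge0$.
\end{proof}

\begin{example}\label{ex:narayana}
For $L=C_a$ and $U=C_b$, both Laurent polynomials are powers of
$(1+sw)(1+s/w)$ and are unchanged by $w\mapsto1/w$. The constant term of
the $n$th power is $M_n(s^2)$. Lemma~\ref{lem:shuffle} gives
\[
 W_P(x)=\tfrac12\bigl(M_{a+b}(x)+M_a(x)M_b(x)\bigr).
\]
At $a=b=1$ this is $1+3x+x^2$, the Eulerian polynomial of the zigzag
poset with four elements.
\end{example}

\subsection{A family of graded posets}

For integers $k,l\ge0$ and $n>k+2l$, let $Q(n,k,l)$ be the ordinal sum,
from bottom to top, of $k$ copies of $C_1\sqcup C_1$, then $l$ copies of
$C_2\sqcup C_2$, and finally $C_{n-k-2l}$. This poset is series-parallel,
has width at most two, and has a greatest element. It has $n+k+2l$
elements, and each of its maximal chains has $n$ elements.
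Its Eulerian polynomial is
\[
 M_1(x)^kM_2(x)^l=(1+x)^k(1+4x+x^2)^l.
\]

Put $X=1+sw$ and $Y=s^2+sw$. The sum in~\eqref{eq:F} for this poset is
$X^n(X+Y)^k(X^2+4XY+Y^2)^l$. We have
\[
 X\Bigl(1+\frac sw\Bigr)=s(z+w+w^{-1}),\quad
 X+Y=s(z+2w),\quad XY=s^2(1+zw+w^2).
\]
It follows that
\begin{equation}\label{eq:F-product}
 F_{Q(n,k,l),n}(w)=s^{n+k+2l}(z+w+w^{-1})^nD_1(w)^kD_2(w)^l,
\end{equation}
where
\[
 D_1(w)=z+2w,\qquad D_2(w)=z^2+2+6zw+6w^2.
\]
The values $D_1(1)=z+2$ and $D_2(1)=(z+2)(z+4)$ are nonzero when
$\re s>0$, by~\eqref{eq:re-im}. Moreover,
\begin{equation}\label{eq:drifts}
 \frac{D_1'(1)}{D_1(1)}=\frac2{z+2},\qquad
 \frac{D_2'(1)}{D_2(1)}=\frac6{z+4}.
\end{equation}

We need a local limit theorem for the coefficients
of~\eqref{eq:F-product}. These coefficients are complex, so we prove it
in $L^2$, where Parseval's identity takes the place of positivity.

\begin{lemma}\label{lem:local-limit}
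Fix $\alpha,\beta\ge0$. For $\re s>0$ put
\[
 v=\frac1{z+2},\qquad \mu=\frac{2\alpha}{z+2}+\frac{6\beta}{z+4}.
\]
For large $n$, let $F_n(w)$ be~\eqref{eq:F-product} with
$k=\lfloor\alpha\sqrt n\rfloor$ and $l=\lfloor\beta\sqrt n\rfloor$.
Define a step function on $\mathbb R$ by
\[
 g_n(t)=\sqrt n\,\frac{[w^j]F_n(w)}{F_n(1)}
 \qquad\bigl(j\in\mathbb Z,\ j-\tfrac12\le t\sqrt n<j+\tfrac12\bigr).
\]
Then $g_n$ converges in $L^2(\mathbb R)$ to
\[
 g(t)=\frac1{\sqrt{4\pi v}}\exp\Bigl(-\frac{(t-\mu)^2}{4v}\Bigr).
\]
The norms $\|g_n\|_2$ are bounded uniformly in $n$ and in $s$, for $s$
in any compact subset of the half-plane $\re s>0$.
\end{lemma}

\begin{proof}
Put $\varphi_n(\theta)=F_n(e^{i\theta/\sqrt n})/F_n(1)$ for
$|\theta|\le\pi\sqrt n$, and put $\varphi_n(\theta)=0$ otherwise.
We first bound $\varphi_n$ for $s$ in a fixed compact set. For real $\phi$,
\[
 |z+2|^2-|z+2\cos\phi|^2=4(1-\cos\phi)(\re z+1+\cos\phi)
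 \ge4(1-\cos\phi)\re z.
\]
So there are positive constants $c$ and $C$, depending only on the compact
set, such that for $|\phi|\le\pi$ and $r=1,2$,
\[
 \left|\frac{z+2\cos\phi}{z+2}\right|\le e^{-c\phi^2},\qquad
 \left|\frac{D_r(e^{i\phi})}{D_r(1)}\right|\le1+C|\phi|\le e^{C|\phi|}.
\]
Taking $\phi=\theta/\sqrt n$ in~\eqref{eq:F-product} gives
\begin{equation}\label{eq:dominate}
 |\varphi_n(\theta)|\le\exp\bigl(-c\theta^2+C(\alpha+\beta)|\theta|\bigr)
 \qquad(\theta\in\mathbb R).
\end{equation}

For fixed $\theta$ and $\phi=\theta/\sqrt n$, Taylor's formula gives
\[
 \frac{z+2\cos\phi}{z+2}=1-\frac{v\theta^2}n+O(n^{-2}),\qquad
 \frac{D_r(e^{i\phi})}{D_r(1)}
 =1+\frac{i\theta}{\sqrt n}\frac{D_r'(1)}{D_r(1)}+O(n^{-1}).
\]
By~\eqref{eq:drifts}, $\varphi_n(\theta)$ tends to
$\varphi(\theta)=\exp(i\mu\theta-v\theta^2)$. Note that $\re v>0$.

Fix $t$, and let $j$ be the integer in the definition of $g_n(t)$, so that
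$j/\sqrt n\to t$. Cauchy's formula and dominated convergence give
\[
 g_n(t)=\frac1{2\pi}\int_{\mathbb R}
        \varphi_n(\theta)e^{-ij\theta/\sqrt n}\,d\theta
 \longrightarrow
 \frac1{2\pi}\int_{\mathbb R}\varphi(\theta)e^{-it\theta}\,d\theta=g(t).
\]
Parseval's identity, dominated convergence, and Plancherel's theorem give
\[
 \|g_n\|_2^2=\frac1{2\pi}\int_{\mathbb R}|\varphi_n(\theta)|^2\,d\theta
 \longrightarrow
 \frac1{2\pi}\int_{\mathbb R}|\varphi(\theta)|^2\,d\theta=\|g\|_2^2.
\]
Pointwise convergence together with convergence of the norms implies
convergence in $L^2$. The uniform bound on the norms follows
from~\eqref{eq:dominate}.
\end{proof}

\subsection{The limit function and its zeros}

Recall the complementary error function
\[
 \erfc(\zeta)=1-\frac2{\sqrt\pi}\int_0^\zeta e^{-t^2}\,dt.
\]
It is a nonconstant entire function and is positive on $\mathbb R$.

\begin{proposition}\label{prop:erfc}
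Fix $\alpha_1,\beta_1,\alpha_2,\beta_2\ge0$. For $r=1,2$ and large $n$, put
\[
 Q_{r,n}=Q\bigl(n,\lfloor\alpha_r\sqrt n\rfloor,
                  \lfloor\beta_r\sqrt n\rfloor\bigr),\qquad
 \mu_r=\frac{2\alpha_r}{z+2}+\frac{6\beta_r}{z+4},
\]
and write $F_{r,n}=F_{Q_{r,n},n}$. Let
$P_n=[Q_{1,n},Q_{2,n};C_n,C_n]$ and $v=1/(z+2)$. Then
\begin{equation}\label{eq:erfc-limit}
 \frac{\sqrt n\,W_{P_n}(s^2)}{F_{1,n}(1)F_{2,n}(1)}
 \longrightarrow
 \frac{e^{-(\mu_1+\mu_2)^2/(8v)}}{4\sqrt{2\pi v}}\,
 \erfc\Bigl(\frac{\mu_1-\mu_2}{2\sqrt{2v}}\Bigr)
\end{equation}
uniformly on compact subsets of the half-plane $\re s>0$.
\end{proposition}

\begin{proof}
Let $g_{r,n}$ and $g_r$ be the functions of Lemma~\ref{lem:local-limit}
for $(\alpha_r,\beta_r)$. By Lemma~\ref{lem:shuffle}, the left side
of~\eqref{eq:erfc-limit} equals
\[
 \int_{-1/(2\sqrt n)}^\infty g_{1,n}(-t)\,g_{2,n}(t)\,dt.
\]
It is holomorphic in $s$. By the Cauchy--Schwarz inequality and
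Lemma~\ref{lem:local-limit}, it is bounded on compact sets, uniformly in
$n$, and converges at each $s$ to $\int_0^\infty g_1(-t)g_2(t)\,dt$.
Vitali's theorem makes the convergence uniform on compact sets.

To evaluate the integral, put $\delta=(\mu_1-\mu_2)/2$. Then
\[
 (t+\mu_1)^2+(t-\mu_2)^2=2(t+\delta)^2+\tfrac12(\mu_1+\mu_2)^2,
\]
and hence
\[
 \int_0^\infty g_1(-t)g_2(t)\,dt
 =\frac{e^{-(\mu_1+\mu_2)^2/(8v)}}{4\pi v}
  \int_0^\infty e^{-(t+\delta)^2/(2v)}\,dt.
\]
For $v>0$ and real $\delta$, the last integral is
$\sqrt{\pi v/2}\,\erfc(\delta/\sqrt{2v})$. By analytic continuation, the
same formula holds for $\re v>0$ and all complex $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The function $\erfc$ has a zero $\zeta\in\mathbb C$. Otherwise the identity
$\erfc(\xi)+\erfc(-\xi)=2$ would show that it omits both $0$ and $2$,
contrary to Picard's theorem.

In the given open set choose a nonreal point $x_0$ with $|x_0|\ne1$.
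Put $s_0=\sqrt{x_0}$, $z_0=s_0+s_0^{-1}$, and $v_0=1/(z_0+2)$.
By~\eqref{eq:re-im}, $z_0$ is nonreal and has positive real part.
Hence $(z_0+4)/(z_0+2)$ is nonreal, so $2/(z_0+2)$ and $6/(z_0+4)$ form
a basis of $\mathbb C$ over $\mathbb R$. Choose real numbers
$\alpha$ and $\beta$ such that
\[
 \frac{2\alpha}{z_0+2}+\frac{6\beta}{z_0+4}=2\sqrt{2v_0}\,\zeta.
\]
Write $\alpha=\alpha_1-\alpha_2$ and $\beta=\beta_1-\beta_2$ with
$\alpha_r,\beta_r\ge0$, and apply Proposition~\ref{prop:erfc}.

The limit in~\eqref{eq:erfc-limit} vanishes at $s_0$. It is not
identically zero, since it is positive for $s>0$. By Hurwitz's theorem,
the left side has a zero $s_n$ for every large $n$, with $s_n\to s_0$.
Thus $W_{P_n}(s_n^2)=0$ and $s_n^2\to x_0$.

Every maximal chain of $P_n$ has $2n$ elements, so $P_n$ is graded.
The poset $(Q_{1,n}\oplus Q_{2,n})\sqcup C_{2n}$ is series-parallel and
has width at most three. The Hasse diagram of $P_n$ has exactly one more
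edge, from the greatest element of $Q_{1,n}$ to the $(n+1)$st element of
$C_{2n}$. Adding relations cannot increase the width.
\end{proof}

\begin{remark*}
For $x>0$, choose a linear extension of
$(Q_{1,n}\oplus Q_{2,n})\sqcup C_{2n}$ with probability proportional to
$x^{\des}$. The factor $\frac12\erfc$ in~\eqref{eq:erfc-limit} is the
limiting probability that it respects the additional edge. When all four
parameters vanish, this factor is $\frac12$, in agreement with
Example~\ref{ex:narayana}. The complex zeros of $\erfc$ play a similar
role in the work of Newman and Rivlin~\cite{NewmanRivlin1972} on partial
sums of the exponential series. Our construction needs a third element
in some ranks, and we do not know whether
Conjecture~\ref{conj:neggers} holds for graded posets of width two.
\end{remark*}

\section{Ordinal sums of antichains and proof of
Theorem~\ref{thm:explicit}}\label{sec:antichains}

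For fixed $d$, the coefficient of $u^d$ in $A_n(u)$ is asymptotic to
$(d+1)^n$. Consequently,
\[
 A_{4k}(u/16^k)\longrightarrow1+u,\qquad
 2^{-k}A_{5k}(u/16^k)\longrightarrow u
\]
coefficientwise. On this scale an antichain of size $4k$ contributes at
most one descent, and an antichain of size $5k$ contributes exactly one.
The latter imitates the forced descents that unnatural labelings allow,
as in Br\"and\'en's examples~\cite{Branden2004counter}. A rescaling by
powers of two is also used in~\cite[Section~9]{Ma2026} to detect nonreal
zeros.

\subsection{A binomial approximation}

Let $V$ be a finite nonempty set, and let $E$ be a set of ordered pairs of
distinct elements of $V$. To each $v\in V$ assign nonnegative integers
$a_v,p_v,b_v,q_v$. These data define the polynomial
\begin{equation}\label{eq:S}
 S(x)=\sum_{m\ge0}x^m\sum_{y}\ \prod_{v\in V}
       \binom{a_v}{y_v-p_v}\binom{b_v}{m-y_v-q_v}.
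\end{equation}
Here $y$ runs over the vectors in $\mathbb Z^V$ with $y_v\le y_w$ for all
$(v,w)\in E$, and $\binom aj=0$ unless $0\le j\le a$.

Fix $r\ge1$ with $r\ge a_v+p_v$ and $r\ge b_v+q_v$ for all $v$.
For $k\ge1$ put
\[
 \begin{aligned}
 L_v&=\bigl\langle(4k)^{\times a_v},(5k)^{\times p_v},
        1^{\times(r-a_v-p_v)}\bigr\rangle,\\
 U_v&=\bigl\langle(4k)^{\times b_v},(5k)^{\times q_v},
        1^{\times(r-b_v-q_v)}\bigr\rangle.
 \end{aligned}
\]
Let $P_k$ be obtained from the disjoint union of the posets
$L_v\oplus U_v$ by placing all of $L_v$ below all of $U_w$ whenever
$(v,w)\in E$. Every maximal chain of $P_k$ has $2r$ elements, so $P_k$ is
graded.

\begin{lemma}\label{lem:binomial}
Put $a=\sum_v(a_v+b_v)$, $p=\sum_v(p_v+q_v)$, and $R=16^{k|V|}$.
Let $\rho\ge1$ and $2^k\ge2\rho$. For $|x|\le\rho$,
\begin{equation}\label{eq:binomial-error}
 \bigl|2^{-kp}H_{P_k}(x/R)-S(x)\bigr|
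 \le(1+\rho)^a\rho^p
   \Bigl(\bigl(1+4\rho^22^{-k}\bigr)^{(2r+1)|V|}-1\Bigr).
\end{equation}
In particular, $S$ is a scaling limit.
\end{lemma}

\begin{proof}
Let $f:P_k\to\{0,\ldots,m\}$ be order-preserving. We attach an
\emph{increment} to each antichain in the blocks. If $K_1,\ldots,K_r$
are the antichains of $L_v$ from bottom to top, put $t_0=0$ and
$t_i=\max f(K_i)$, and give $K_i$ the increment $t_i-t_{i-1}$.
On $K_i$ the map takes values in $[t_{i-1},t_i]$ and attains $t_i$.
Thus an antichain of size $n$ with increment $d$ can be filled in
$(d+1)^n-d^n$ ways. Treat $U_v$ in the same way from top to bottom,
starting at $m$ and using minima. For each $v$ add one more increment,
the \emph{gap} $\min f(U_v)-\max f(L_v)$, which has weight one.

Let $I$ index these $(2r+1)|V|$ increments, and let $y_v=\max f(L_v)$ be
the sum of the increments in $L_v$. A family $(d_\iota)_{\iota\in I}$ of
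nonnegative integers occurs exactly when the following two conditions hold.
For each $v$, the increments belonging to $v$ add up to $m$. For each
$(v,w)\in E$, the number $y_v$ is at most $y_w$ plus the gap at $w$.
Call such a family \emph{admissible}. Admissibility does not depend on $k$,
and an admissible family determines $m$.

Divide the weight of an increment $d$ by $16^{kd}$. For an antichain of
size $5k$, divide it by a further $2^k$. Call the result $h_\iota(d)$.
Since the increments add up to $m|V|$,
\begin{equation}\label{eq:increment-sum}
 2^{-kp}H_{P_k}(x/R)
 =\sum_{(d_\iota)\text{ admissible}}x^m\prod_{\iota\in I}h_\iota(d_\iota).
\end{equation}
The table lists the weights and their limits $h_\iota^\infty(d)$ as
$k\to\infty$.
\[
 \begin{array}{c|c|c}
 \text{Type of }\iota & h_\iota(d) & \sum_d h_\iota^\infty(d)u^d\\ \hline
 \text{size }1\text{, or a gap} & 16^{-kd} & 1\\[1mm]
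 \text{size }4k & 16^{-kd}\bigl((d+1)^{4k}-d^{4k}\bigr) & 1+u\\[1mm]
 \text{size }5k & 2^{-k}16^{-kd}\bigl((d+1)^{5k}-d^{5k}\bigr) & u
 \end{array}
\]
Replacing each $h_\iota$ by $h^\infty_\iota$
in~\eqref{eq:increment-sum} forces all gaps to vanish. The increments in
$L_v$ then contribute $\binom{a_v}{y_v-p_v}$, and those in $U_v$
contribute $\binom{b_v}{m-y_v-q_v}$. So the sum becomes $S(x)$.

Put $e_\iota(d)=|h_\iota(d)-h^\infty_\iota(d)|$. The table gives
$e_\iota(d)\le2^{-k}$ for $d=0,1$. For $d\ge2$ we have
$(d+1)^5\le4\cdot8^d$, because $3^5\le4\cdot8^2$ and $(4/3)^5<8$.
Hence, in all three rows,
\[
 e_\iota(d)\le\Bigl(\frac{(d+1)^5}{2\cdot16^d}\Bigr)^k\le2^{-k(d-1)}
 \qquad(d\ge2).
\]
Since $2^{-k}\rho\le\frac12$, it follows that
\[
 \sum_{d\ge0}e_\iota(d)\rho^d\le2^{-k}(1+\rho+2\rho^2)
 \le\varepsilon:=4\rho^22^{-k}.
\]

For an admissible family we have $|x|^m\le\prod_\iota\rho^{d_\iota}$ and
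\[
 \Bigl|\prod_\iota h_\iota(d_\iota)-\prod_\iota h^\infty_\iota(d_\iota)\Bigr|
 \le\prod_\iota\bigl(h^\infty_\iota(d_\iota)+e_\iota(d_\iota)\bigr)
    -\prod_\iota h^\infty_\iota(d_\iota).
\]
The right side is nonnegative for every family, so we may sum over all
families to get an upper bound. With
$\eta_\iota=\sum_dh^\infty_\iota(d)\rho^d\ge1$, the error is at most
\[
 \prod_\iota(\eta_\iota+\varepsilon)-\prod_\iota\eta_\iota
 \le\bigl((1+\varepsilon)^{|I|}-1\bigr)\prod_\iota\eta_\iota.
\]
As $\prod_\iota\eta_\iota=(1+\rho)^a\rho^p$, this
proves~\eqref{eq:binomial-error}.

Finally, $|P_k|=O(k)$, so $|P_k|/R\to0$ and $(1-x/R)^{|P_k|+1}\to1$
uniformly on compact sets. By~\eqref{eq:stanley},
$2^{-kp}W_{P_k}(x/R)$ converges to $S(x)$ uniformly on compact sets.
\end{proof}

\subsection{The explicit counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The poset in the theorem is $P_k$ for $V=\{1,2\}$, $E=\{(1,2)\}$, $r=7$,
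and
\[
 (a_1,p_1,b_1,q_1)=(7,0,0,4),\qquad (a_2,p_2,b_2,q_2)=(0,2,7,0).
\]
It has $14\cdot4k+6\cdot5k+8$ elements. A nonzero term of~\eqref{eq:S} has
$y_1=m-4$ and $y_2=2$, and the condition $y_1\le y_2$ gives $m\le6$. Thus
\[
 S(x)=\sum_{m=4}^6\binom7{m-4}\binom7{m-2}x^m
     =21x^4+245x^5+735x^6.
\]
This equals $735x^4(x-\xi)(x-\bar\xi)$, where
$\xi=-\frac16+i/\sqrt{1260}$.

We have $\im\xi>\frac1{36}$. So the disk $|x-\xi|\le\frac1{50}$ misses the
real axis, and it lies in the unit disk. On its boundary,
\[
 |x|\ge\frac16-\frac1{50}>\frac17,\qquad
 |x-\bar\xi|\ge\frac1{18}-\frac1{50}>\frac1{30},
\]
and therefore
\[
 |S(x)|>\frac{735}{7^4\cdot50\cdot30}=\frac1{4900}>2^{-13}.
\]
Apply Lemma~\ref{lem:binomial} with $\rho=1$, $a=14$, and $p=6$.
For $k\ge34$ and $|x|\le1$ it gives
\[
 \bigl|2^{-6k}H_P(x/256^k)-S(x)\bigr|
 \le2^{14}\bigl((1+2^{2-k})^{30}-1\bigr)
 \le2^{14}\cdot32\cdot2^{2-k}\le2^{-13}.
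\]
By Rouch\'e's theorem, $H_P(x/256^k)$ has a zero in the disk.
By~\eqref{eq:stanley}, so does $W_P(x/256^k)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:limits}}\label{sec:limits}

We use two closure properties. If $f$ is a scaling limit, then so is
$\lambda x^jf(\rho x)$ for $\lambda,\rho>0$ and $j\in\mathbb Z$.
If a sequence of scaling limits converges to a Laurent polynomial $f$,
uniformly on compact subsets of $\mathbb C\setminus\{0\}$, then $f$ is a
scaling limit by a diagonal argument.

\subsection{Necessity}

The sequence $\Omega_P(m)$ is known to be
log-concave~\cite{Brenti1989,ChanPakPanova2023}. We include a short proof
by a correlation inequality, in the spirit of~\cite{ChanPakPanova2023}.
Daykin's inequality~\cite{Daykin1977} states that any two subsets $X,Y$
of a finite distributive lattice satisfy
\[
 |X|\,|Y|\le|X\vee Y|\,|X\wedge Y|,
\]
where $X\vee Y$ and $X\wedge Y$ are the sets of pairwise joins and meets.

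\begin{lemma}\label{lem:necessity}
The coefficients of a scaling limit are nonnegative, log-concave, and
have no internal zeros.
\end{lemma}

\begin{proof}
Let $m\ge1$. The order-preserving maps $P\to\{0,\ldots,m+1\}$ form a
distributive lattice $X$ under pointwise maximum and minimum. Let $Y$
consist of those with values in $\{1,\ldots,m\}$. The joins take values in
$\{1,\ldots,m+1\}$ and the meets in $\{0,\ldots,m\}$. Hence
$\Omega_P(m+1)\Omega_P(m-1)\le\Omega_P(m)^2$. Set $\Omega_P(m)=0$ for
$m<0$. Since $\Omega_P(m)>0$ for $m\ge0$, we obtain
\begin{equation}\label{eq:pf2}
 \Omega_P(i)\,\Omega_P(j)\le\Omega_P(i+1)\,\Omega_P(j-1)
 \qquad(i<j).
\end{equation}

Now suppose that~\eqref{eq:scaling} holds with $f(x)=\sum_jc_jx^j$.
Since $|P_\nu|/R_\nu\to0$, equation~\eqref{eq:stanley} shows that
$W_{P_\nu}$ may be replaced by $H_{P_\nu}$ in~\eqref{eq:scaling}.
Cauchy's formula on the unit circle gives
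\[
 c_j=\lim_{\nu\to\infty}\lambda_\nu R_\nu^{-k_\nu-j}\,
       \Omega_{P_\nu}(k_\nu+j)\ge0.
\]
By~\eqref{eq:pf2}, $c_ic_j\le c_{i+1}c_{j-1}$ for $i<j$. These
inequalities give log-concavity and rule out internal zeros.
\end{proof}

\subsection{Sufficiency}

Near its center, a row of binomial coefficients is almost constant.
Away from the center, it is locally almost geometric. The relations in
$E$ let us cut off a geometric tail at a chosen point, and a product of
such tails gives an arbitrary strictly log-concave sequence.

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Necessity is Lemma~\ref{lem:necessity}. For sufficiency, the closure
properties let us assume that $f(x)=\sum_{j=0}^dc_jx^j$ with all $c_j>0$.
Replacing $c_j$ by $c_j\theta^{j^2}$ and letting $\theta\uparrow1$, we may
assume that
\[
 \rho_i:=\frac{c_{i-1}c_{i+1}}{c_i^2}\in(0,1)\qquad(1\le i<d).
\]
After rescaling, we may also assume that $c_0=1$, and that $c_1=1$ if
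$d\ge1$. Then
\begin{equation}\label{eq:c-product}
 c_j=\prod_{i=1}^{d-1}\rho_i^{\max(i,j)-i}\qquad(0\le j\le d).
\end{equation}

Let $n$ be large, and put $n_i=n+\lfloor\rho_in\rfloor$. Take
$V=\{t,u_0,\ldots,u_d,w_1,\ldots,w_{d-1}\}$, with the parameters in the
following table. The last two columns describe the nonzero terms
of~\eqref{eq:S} at $m=2n+j$. In the last row, $l_i$ is an integer
summation variable.
\[
 \begin{array}{c|cccc|c|c}
 v & a_v & p_v & b_v & q_v & y_v & \text{Factor in~\eqref{eq:S}}\\ \hline
 \rule{0pt}{12pt}
 t   & 2n  & 0   & 0  & n & n+j   & \binom{2n}{n+j}\\[2mm]
 u_i & 0   & n+i & 2n & 0 & n+i   & \binom{2n}{n+j-i}\\[2mm]
 w_i & n_i & 0   & 2n & 0 & n+l_i & \binom{n_i}{n+l_i}\binom{2n}{n+j-l_i}
 \end{array}
\]
Let $E$ consist of $(u_0,t)$ and $(t,u_d)$, together with $(u_i,w_i)$ and
$(t,w_i)$ for $1\le i<d$. The first two pairs impose $0\le j\le d$.
The others impose $l_i\ge\max(i,j)$. The polynomial~\eqref{eq:S} is
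therefore
\[
 S_n(x)=x^{2n}\sum_{j=0}^dx^j\binom{2n}{n+j}
 \prod_{i=0}^d\binom{2n}{n+j-i}
 \prod_{i=1}^{d-1}\ \sum_{l\ge\max(i,j)}
     \binom{n_i}{n+l}\binom{2n}{n+j-l}.
\]
By Lemma~\ref{lem:binomial}, $S_n$ is a scaling limit.

For each fixed integer $h$, the ratio $\binom{2n}{n+h}/\binom{2n}n$ is at
most one and tends to one as $n\to\infty$. For each fixed $l\ge0$, the ratio
\[
 \binom{n_i}{n+l}\Big/\binom{n_i}n
 =\prod_{h=1}^l\frac{\max(\lfloor\rho_in\rfloor-h+1,\,0)}{n+h}
\]
is at most $\rho_i^l$ and tends to $\rho_i^l$. By dominated convergence,
\[
 \binom{n_i}n^{-1}\binom{2n}n^{-1}
 \sum_{l\ge\max(i,j)}\binom{n_i}{n+l}\binom{2n}{n+j-l}
 \longrightarrow\frac{\rho_i^{\max(i,j)}}{1-\rho_i}.
\]
Comparing with~\eqref{eq:c-product}, we find positive numbers $\lambda_n$
such that the polynomials $\lambda_nx^{-2n}S_n(x)$, all of degree at most
$d$, converge coefficientwise to $f$. Hence $f$ is a scaling limit.
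\end{proof}

\subsection{Inequalities for the coefficients}

Call a continuous function $\Phi:[0,\infty)^{d+1}\to\mathbb R$
\emph{scale-invariant} if its sign is unchanged when $(c_j)$ is replaced by
$(\lambda\rho^jc_j)$, for any $\lambda,\rho>0$. Toeplitz minors,
discriminants, and the iterated log-concavity expressions all have this
property.

\begin{corollary}\label{cor:inequalities}
Let $\Phi$ be scale-invariant. Suppose that $\Phi$ is nonnegative on
every block of $d+1$ consecutive coefficients of $W_P(x)$, for every
graded poset $P$. Then $\Phi(c_0,\ldots,c_d)\ge0$ for every positive
log-concave sequence $c_0,\ldots,c_d$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:limits}, \eqref{eq:scaling} holds for
$f(x)=\sum_jc_jx^j$. Cauchy's formula gives
\[
 \lambda_\nu R_\nu^{-k_\nu-j}\,[x^{k_\nu+j}]W_{P_\nu}(x)\longrightarrow c_j
 \qquad(0\le j\le d).
\]
The function $\Phi$ is nonnegative on the sequences on the left, by
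scale-invariance. It is nonnegative on their limit by continuity.
\end{proof}

\begin{example}
The sequence $(c_0,\ldots,c_4)=(1,2,2,2,1)$ is log-concave, but
\[
 \det\begin{pmatrix}c_2&c_3&c_4\\ c_1&c_2&c_3\\ c_0&c_1&c_2\end{pmatrix}=-2.
\]
By Corollary~\ref{cor:inequalities}, there is a graded poset $P$ for which
the Toeplitz matrix of the coefficients of $W_P$ has a negative minor of
order three. Thus $W_P$ need not be a P\'olya frequency sequence of order
three. For the same sequence, the numbers $c_j^2-c_{j-1}c_{j+1}$ with
$j=1,2,3$ are $2,0,2$, which are not log-concave. So the coefficients of
$W_P$ need not be $2$-log-concave either.
\end{example}

\end{document}
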